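\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eR}{\mathbb{R}}
\newcommand{\eN}{\mathbb{N}}
\newcommand{\Ce}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Zeta functions of parabolic orbits by telescoping]{Fractal zeta functions of parabolic orbits\\ by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

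\begin{abstract}
Marde\v si\'c, Radunovi\'c and Resman proved that the distance zeta function of an orbit of a parabolic germ is meromorphic in the plane, grows polynomially in vertical strips, and has principal parts given by the distributional expansion of the tube function. We give a short proof. A telescoping sum along the orbit yields a recursion, and the extension, the growth bound and the residues all follow from it. This needs neither an embedding in a flow nor any prior expansion of the tube function. We then recover their description of the tube function by Taylor's formula. The proof also shows that all nonzero poles are simple and independent of the initial point, and it corrects one constant in the original statements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the following question: \emph{how does a parabolic diffeomorphism produce the complex dimensions of its orbits?}

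To make it precise, consider a real analytic germ
\begin{equation}\label{eq:par}
f(x)=x-ax^{k+1}+o(x^{k+1}),\qquad a>0,\ k\in\eN,
\end{equation}
and an orbit $\mathcal O_f(x_0)=\{x_n=f^{\circ n}(x_0):n\geq0\}$, $x_0>0$, which decreases to $0$. The \emph{tube function} and the \emph{distance zeta function} of the orbit are
\[
V_f(\eps):=\big|\{x\in[0,x_0]:d(x,\mathcal O_f(x_0))<\eps\}\big|,\qquad
\zeta_f(s):=\int_0^{x_0}d(x,\mathcal O_f(x_0))^{s-1}\,dx .
\]
The integral converges for $\re s>\frac{k}{k+1}$. The poles of its meromorphic extension are the \emph{complex dimensions} of the orbit, in the sense of \cite{LvF,LRZ}.

A formal change of variables $\widehat\chi(x)=a^{1/k}x+\cdots\in\eR[[x]]$ conjugates $f$ to the time-one map of the vector field
\begin{equation}\label{eq:model}
-\frac{x^{k+1}}{1-\rho x^k}\frac{d}{dx}
\end{equation}
for exactly one $\rho\in\eR$; see \cite{IY,Loray}. The pair $(k,\rho)$ is the \emph{formal class} of $f$.

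The leading term of $V_f$ determines $k$ \cite{EZZ}, and finitely many terms determine the formal class \cite{Resman}. Later terms oscillate. For this reason Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ} embedded $f$ in a flow $f^{\circ t}$ and introduced the \emph{continuous critical time} $\tau_\eps$ and the \emph{continuous time tube function} $V_f^{\mathrm c}$. With $g:=\mathrm{id}-f$, these are given by
\begin{equation}\label{eq:tau}
g\big(f^{\circ\tau_\eps}(x_0)\big)=2\eps,\qquad V_f^{\mathrm c}(\eps):=2\eps\tau_\eps+f^{\circ\tau_\eps}(x_0).
\end{equation}

The main theorem of Marde\v si\'c, Radunovi\'c and Resman \cite[Theorem B]{MRR} extends $\zeta_f$ to $\Ce$ and describes its principal parts. They deduce it from complete expansions of the tube function \cite[Theorem A]{MRR}. Their proof, the only one we know of, has four stages. They invert the Fatou coordinate and expand $V_f$ in powers and logarithms of $\tau_\eps$, with periodic coefficients. They integrate repeatedly to push the oscillations to high order, and re-expand in $\eps$. They prove a transfer theorem from primitives of tube functions to zeta functions \cite[Theorem C]{MRR}. Finally, they identify the principal parts by the distributional fractal tube formula of \cite{LRZ}.

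We use none of these four stages, and we start from the zeta function. In a suitable coordinate $u$, the function $\zeta_f$ is essentially the power sum $Z(w)=\sum_n u_n^w$ over an orbit of a germ $h(u)=u-bu^{k+1}+\cdots$. Expanding the summand of the telescoping sum $u_0^w=\sum_n(u_n^w-h(u_n)^w)$ in powers of $u_n$ gives
\[
\frac{u_0^w}{w}=b\,Z(w+k)+q_{k+1}(w)Z(w+k+1)+q_{k+2}(w)Z(w+k+2)+\cdots
\]
with polynomials $q_j$. Since $b$ is a nonzero constant, this relation, suitably truncated, continues $Z$ to the left one unit at a time. Every pole of $Z$ comes from the single pole of $u_0^w/w$. The distributional expansion of $V_f$ then follows by moving a line of integration, so the oscillations of $V_f$ never have to be estimated.

Several ingredients are borrowed. For $u_n=1/(n+1)$ the relation above is a form of Ramanujan's translation formula for the Riemann zeta function. Its proof by telescoping and its use for multiple zeta functions were suggested by \'Ecalle; see Gun and Saha \cite{GS}. The coordinate $u$ appears, up to a constant factor, in the work of Klime\v s, Marde\v si\'c, Radunovi\'c and Resman on theta functions of orbits \cite[\S1.2]{KMRR}. Moving the line in a Mellin integral is the usual way to obtain tube formulas \cite{LvF,LRZ}; we carry it out in full. Expansions in translates of a Dirichlet series are also used in \cite{LvF} for the $a$-string, in \cite{MRR} for model germs with $\rho=0$, and in the comparison test of Gl\"ucksam and Zou \cite{GZ}. Those arguments compare the given series with another one whose extension is already known. Here the dynamics compares the series with itself.

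\section{Main results}

We keep the lettering of \cite{MRR}. Throughout, $f$ is a germ \eqref{eq:par} of formal class $(k,\rho)$, and
\[
\omega_m:=1-\frac{m}{k+1},\qquad \Lambda:=\frac{2\rho}{k+1},\qquad G(t):=\lceil t\rceil-t .
\]
Polynomial growth and the symbol $\sim_{\mathcal D}$ are defined in Section~\ref{sec:aux}.

\begin{thmA}[Expansions of the tube functions]
There are real polynomials $Q_m$, $m\geq1$, such that, as $\eps\to0^+$,
\begin{enumerate}
\item $\displaystyle V_f(\eps)\sim\Lambda\,\eps\log\eps+\sum_{m\geq1}Q_m\big(G(\tau_\eps)\big)\,\eps^{\frac m{k+1}}$,
\item $\displaystyle V_f^{\mathrm c}(\eps)\sim\Lambda\,\eps\log\eps+\sum_{m\geq1}Q_m(0)\,\eps^{\frac m{k+1}}$,
\item $\displaystyle V_f(\eps)\sim_{\mathcal D}\Lambda\,\eps\log\eps+\sum_{m\geq1}\Big(\int_0^1Q_m(y)\,dy\Big)\,\eps^{\frac m{k+1}}$.
\end{enumerate}
The degree of $Q_m$ is at most $\lfloor\frac{m-1}k\rfloor$, and $Q_m$ is constant for $m\leq2k$. Moreover, $Q_1=\frac{k+1}k(\frac2a)^{\frac1{k+1}}$, and only $Q_{k+1}$ depends on $x_0$.
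\end{thmA}

\begin{thmB}[Complex dimensions of parabolic orbits]
The function $\zeta_f$ extends meromorphically to $\Ce$, and the following hold.
\begin{enumerate}
\item There are real numbers $d_m$, $m\geq1$, such that for every integer $M\geq k+2$
\begin{equation}\label{eq:B}
\zeta_f(s)=(1-s)\Big(\sum_{m=1}^{M-1}\frac{d_m}{s-\omega_m}-\frac{\Lambda}{s^2}\Big)+H_M(s),
\end{equation}
with $H_M$ holomorphic in $\{\re s>\omega_M\}$. Moreover, $d_1=\frac{k+1}k(\frac2a)^{\frac1{k+1}}$, and only $d_{k+1}$ depends on $x_0$.
\item The function $\zeta_f$ has polynomial growth. Hence it is polynomially languid for every vertical screen.
\item The numbers $\Lambda$ and $d_m$ are the coefficients of the distributional expansion of the tube function:
\[
V_f(\eps)\sim_{\mathcal D}\Lambda\,\eps\log\eps+\sum_{m\geq1}d_m\,\eps^{\frac m{k+1}},\qquad\eps\to0^+.
\]
\end{enumerate}
\end{thmB}

Theorem~B is proved first, in Section~\ref{sec:B}, and Theorem~A in Section~\ref{sec:A}. The following corollary is immediate from \eqref{eq:B}.

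\begin{corollary}[The formal class]
The rightmost pole of $\zeta_f$ is $\frac k{k+1}$, with residue $\frac1k(\frac2a)^{\frac1{k+1}}$, and $\lim_{s\to0}s^2\zeta_f(s)=-\frac{2\rho}{k+1}$. Thus the principal parts at these two points determine $k$, $a$ and $\rho$.
\end{corollary}

\begin{remark}[Comparison with the original statements]\label{rem:compare}
There are two differences from \cite{MRR}.

(a) The statements in \cite{MRR} allow terms $\eps^{\frac m{k+1}}\log^p\eps$ with $m\geq k+2$, $p\geq1$, and the corresponding multiple poles. They also allow the higher coefficients to depend on $x_0$. The theorems above are sharper: neither happens. In the notation of \cite[Theorem B]{MRR}, our $d_m$ is $a_m$ for $m\leq k$, is $b_{k+1}(x_0)$ for $m=k+1$, and is $c_{m,0}$ for $m\geq k+2$.

(b) In \cite{MRR}, the coefficients of $\eps\log\eps$ and of $s^{-2}$ are both printed as $2\rho\frac{k-1}k$. The correct values are $\Lambda$ and $-\Lambda$. The signs are opposite because $\int_0^1\eps^{s-1}\log\eps\,d\eps=-s^{-2}$. Subsection~\ref{subsec:quad} checks on an example, independently of our proofs, that the printed value must be changed.
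\end{remark}

\section{Auxiliary definitions}\label{sec:aux}

\begin{definition}[Polynomial growth]
A function meromorphic in $\Ce$, or in an open right half-plane, has \emph{polynomial growth} if, in each closed vertical strip of finite width inside its domain, it is $O(|\im s|^\kappa)$ for $|\im s|\geq1$, with some $\kappa$ depending on the strip.
\end{definition}

This is the property called \emph{super languidity} in \cite{MRR}, for all vertical screens at once. It contains both languidity estimates of \cite{LRZ}, along the screen and along horizontal segments. Below, vertical strips are always closed and of finite width.

\begin{definition}[Distributional asymptotics]
A \emph{test function} is a smooth function $\eta$ on an interval $[0,\delta]$ which vanishes at both endpoints together with all its derivatives. We say that $F(\eps)=O(\eps^\beta)$ \emph{distributionally} if, for every test function,
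\[
\int_0^\delta F(\lambda t)\,\eta(t)\,dt=O(\lambda^\beta),\qquad\lambda\to0^+.
\]
\end{definition}

This is the notion used in \cite{MRR}. In Theorems A and B, an expansion means that for every $M\geq k+2$ the logarithmic term and the terms with $m<M$ leave a remainder $O(\eps^{\frac M{k+1}})$. The bound is pointwise for $\sim$ and distributional for $\sim_{\mathcal D}$. A pointwise bound implies the distributional one. Constant coefficients of a distributional expansion are unique. Indeed, testing $\eps^\alpha\log^p\eps$ against a nonzero $\eta\geq0$ gives $(C+o(1))\lambda^\alpha\log^p\lambda$ with $C>0$, so no term can be absorbed by terms of higher order.

\subsection*{The gap coordinate}
Put $\eps_n:=\frac12(x_n-x_{n+1})=\frac12g(x_n)$ and $u_n:=\eps_n^{\frac1{k+1}}$. Adding the contributions of the gaps $(x_{n+1},x_n)$, we get
\begin{equation}\label{eq:gaps}
V_f(\eps)=2\sum_{n\geq0}\min(\eps,\eps_n),\qquad
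\zeta_f(s)=\frac2s\sum_{n\geq0}\eps_n^s=\frac2s\,Z\big((k+1)s\big),
\end{equation}
where $Z(w):=\sum_{n\geq0}u_n^w$.

Let $\gamma:=(2/a)^{\frac1{k+1}}$. As $g(x)=ax^{k+1}+\cdots$, the map
\[
u=\phi(x):=\big(g(x)/2\big)^{\frac1{k+1}}=\gamma^{-1}x+\cdots
\]
is an analytic change of coordinate at $0$. For large $n$ we have $u_n=\phi(x_n)$, and hence $u_{n+1}=h(u_n)$, where
\[
h(u):=\phi\circ f\circ\phi^{-1}(u)=u-bu^{k+1}+\cdots,\qquad b:=a\gamma^k=2/\gamma .
\]

The function $\frac1{kx^k}+\rho\log x$ grows at unit speed along the field \eqref{eq:model}. So the \emph{formal Fatou coordinate} $\widehat\Psi:=\frac1{k\widehat\chi^{\,k}}+\rho\log\widehat\chi$ satisfies $\widehat\Psi\circ f=\widehat\Psi+1$. In the coordinate $u$ it becomes
\begin{equation}\label{eq:psi}
\widehat\psi(u):=\widehat\Psi\circ\phi^{-1}(u)=\rho\log u+\sum_{j\geq-k}\psi_ju^j,\qquad\psi_{-k}=\frac1{kb}=\frac\gamma{2k}.
\end{equation}
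The $\psi_j$ are real and do not involve $x_0$. Differentiating $\widehat\psi\circ h=\widehat\psi+1$ gives an identity of formal Laurent series,
\begin{equation}\label{eq:inv}
(\widehat\psi'\circ h)\,h'=\widehat\psi' .
\end{equation}

We write $\res F$ for the coefficient of $u^{-1}$ in a formal Laurent series $F$. It is invariant under the substitution $h$:
\begin{equation}\label{eq:res}
\res\big((F\circ h)\,h'\big)=\res F .
\end{equation}
Indeed, $h^lh'$ is the derivative of a Laurent series for $l\neq-1$, and $h'/h=u^{-1}+\cdots$.

\section{Proof of Theorem B}\label{sec:B}

\subsection{The telescoping sum}

\begin{proposition}\label{prop:Z}
The series $Z(w)$ converges absolutely for $\re w>k$ and extends to a meromorphic function of polynomial growth on $\Ce$. Its poles are simple and lie among the integers $j\leq k$, and
\begin{equation}\label{eq:resZ}
\Res(Z,j)=-\res\big(u^j\widehat\psi'(u)\big)=
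\begin{cases}j\,\psi_{-j},&j\neq0,\\-\rho,&j=0.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Since $u_{n+1}^{-k}-u_n^{-k}\to kb$, we have $u_n\sim(kbn)^{-1/k}$. Thus $Z$ converges absolutely for $\re w>k$ and is bounded in vertical strips there.

Choose $\delta>0$ so that $L(u):=\log\frac{u}{h(u)}=bu^k+\cdots$ is real and smooth on $[0,\delta]$. Omitting finitely many terms changes $Z$ by an entire function which is bounded in vertical strips. We may therefore assume that $u_n\leq\delta$ and $u_{n+1}=h(u_n)$ for all $n\geq0$.

\smallskip
\emph{Step 1: the recursion.} Let
\[
K(w,u):=\frac{1-e^{-wL(u)}}{w}=L(u)-\frac{w}{2!}L(u)^2+\frac{w^2}{3!}L(u)^3-\cdots .
\]
This function is entire in $w$, and
\begin{equation}\label{eq:K}
u^wK(w,u)=\frac{u^w-h(u)^w}{w}\quad(w\neq0),\qquad K(0,u)=L(u).
\end{equation}
Its Taylor series in $u$ is $\sum_{j\geq k}q_j(w)u^j$, where the $q_j$ are polynomials and $q_k=b$. Let $N>k$. The derivative $\partial_u^NK$ is $e^{-wL(u)}$ times a polynomial in $w$ of degree less than $N$, with coefficients bounded on $[0,\delta]$. As $L$ is real, Taylor's formula gives
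\[
E_N(w,u):=K(w,u)-\sum_{j=k}^{N-1}q_j(w)u^j=O\big((1+|w|)^Nu^N\big),
\]
uniformly for $u\in[0,\delta]$ and $w$ in a vertical strip. Hence $R_N(w):=\sum_nu_n^wE_N(w,u_n)$ is holomorphic, with polynomial growth, for $\re w>k-N$. Now put $u=u_n$ in \eqref{eq:K} and sum over $n$. For $\re w>0$ the sum telescopes, and we obtain
\begin{equation}\label{eq:rec}
\frac{u_0^w}{w}=b\,Z(w+k)+\sum_{j=k+1}^{N-1}q_j(w)\,Z(w+j)+R_N(w).
\end{equation}

\smallskip
\emph{Step 2: the extension.} Call a function \emph{tame} in a half-plane if it is meromorphic there, has polynomial growth, and has only simple poles, all at integers. The function $Z(w+k)$ is tame for $\re w>0$. Suppose that it extends to a tame function for $\re w>-p$, where $p\geq0$ is an integer, and take $N=k+p+1$. Every term of \eqref{eq:rec} other than $b\,Z(w+k)$ is then tame for $\re w>-p-1$. Since $b\neq0$, the function $Z(w+k)$ extends to a tame function there too. By induction, $Z$ is tame in $\Ce$. By analytic continuation, \eqref{eq:rec} holds for $\re w>k-N$, for every $N>k$.

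\smallskip
\emph{Step 3: the residues.} Put $r_j:=\Res(Z,j)$, so that $r_j=0$ for $j>k$. Taking residues in \eqref{eq:rec} at an integer $l\leq0$, with $N>k-l$, gives
\begin{equation}\label{eq:tri}
b\,r_{l+k}+\sum_{j>k}q_j(l)\,r_{l+j}=\begin{cases}1,&l=0,\\0,&l<0.\end{cases}
\end{equation}
These equations determine $r_k,r_{k-1},\ldots$ one after another. The numbers $-\res(u^j\widehat\psi')$ also vanish for $j>k$, because $\widehat\psi'=-\frac1bu^{-k-1}+\cdots$. It thus suffices to check that they satisfy \eqref{eq:tri}. With these numbers in place of the $r_j$, the left-hand side of \eqref{eq:tri} is $-\res\big(u^lK(l,u)\widehat\psi'\big)$. For $l=0$ this is $-\res(L\widehat\psi')=1$. For $l<0$, by \eqref{eq:K} and \eqref{eq:inv}, it is
\[
\frac1l\Big(\res\big(h^l\cdot(\widehat\psi'\circ h)\,h'\big)-\res\big(u^l\widehat\psi'\big)\Big),
\]
which vanishes by \eqref{eq:res} with $F=u^l\widehat\psi'$.
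\end{proof}

\subsection{The zeta function and the tube function}

\begin{proof}[Proof of Theorem B]
By \eqref{eq:gaps} and Proposition~\ref{prop:Z}, $\zeta_f$ is meromorphic in $\Ce$ with polynomial growth. This proves (2).

To prove (1), consider
\[
\widetilde\zeta(s):=\frac{\zeta_f(s)}{1-s}=\frac{2\,Z((k+1)s)}{s(1-s)},\qquad d_m:=\Res(\widetilde\zeta,\omega_m)\in\eR .
\]
Apart from a simple pole at $1$, the poles of $\widetilde\zeta$ lie among the points $\omega_m$, $m\geq1$, which correspond to $w=k+1-m$. By \eqref{eq:resZ}, the principal part at $\omega_{k+1}=0$ is $-\Lambda s^{-2}+d_{k+1}s^{-1}$. The other poles are simple, and
\begin{equation}\label{eq:dm}
d_m=\frac{2}{\omega_m(1-\omega_m)}\cdot\frac{(k+1-m)\,\psi_{m-k-1}}{k+1}=\frac{2(k+1)}{m}\,\psi_{m-k-1},\qquad m\neq k+1.
\end{equation}
These numbers do not depend on $x_0$, and $d_1=\frac{k+1}k\gamma$ by \eqref{eq:psi}. Subtract from $\widetilde\zeta$ its principal parts at $\omega_1,\ldots,\omega_{M-1}$, and multiply by $1-s$, which removes the pole at $1$. The result is holomorphic for $\re s>\omega_M$. This is \eqref{eq:B}.

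To prove (3), fix $c\in(\omega_1,1)$. For $y>0$,
\[
\min(1,y)=\frac1{2\pi\I}\int_{\re s=c}\frac{y^s}{s(1-s)}\,ds,
\]
as one sees by closing the contour to the left if $y\geq1$ and to the right if $y<1$. Put $y=\eps_n/\eps$, multiply by $2\eps$ and sum over $n$. Everything converges absolutely, so \eqref{eq:gaps} gives
\[
V_f(\eps)=\frac1{2\pi\I}\int_{\re s=c}\widetilde\zeta(s)\,\eps^{1-s}\,ds .
\]
For a test function $\eta$, Fubini's theorem now yields
\[
\int_0^\delta V_f(\lambda t)\,\eta(t)\,dt=\frac1{2\pi\I}\int_{\re s=c}\widetilde\zeta(s)\,J_\lambda(s)\,ds,\qquad
J_\lambda(s):=\int_0^\delta(\lambda t)^{1-s}\eta(t)\,dt .
\]
The function $J_\lambda(s)=\lambda^{1-s}J_1(s)$ is entire. Integrating by parts $N$ times shows that $J_1(s)=O(|\im s|^{-N})$ in vertical strips, for every $N$. By (2), we may therefore move the line of integration to $\re s=\sigma$, where $\omega_{M+1}<\sigma<\omega_M$ and $M\geq k+2$. The residue theorem gives
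\[
\int_0^\delta V_f(\lambda t)\,\eta(t)\,dt=-\Lambda J_\lambda'(0)+\sum_{m=1}^{M}d_mJ_\lambda(\omega_m)+O(\lambda^{1-\sigma}).
\]
Here $-J_\lambda'(0)$ and $J_\lambda(\omega_m)$ are exactly the integrals of $\eps\log\eps$ and of $\eps^{\frac m{k+1}}$, with $\eps=\lambda t$, against $\eta(t)\,dt$. The term $m=M$ and the error term are $O(\lambda^{\frac M{k+1}})$. This proves (3).
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The statement of Theorem A refers to the flow in \eqref{eq:tau}, so we first recall the classical theorem which defines that flow; see \cite{IY,Loray}. \emph{On some interval $(0,\delta)$ there is a real analytic function $\Psi$, the Fatou coordinate, such that $\Psi\circ f=\Psi+1$ and $\Psi\sim\widehat\Psi$ as $x\to0^+$. This expansion holds in a complex sector, and so may be differentiated term by term.} The flow is
\[
X(t):=f^{\circ t}(x_0):=\Psi^{-1}\big(t+\Psi(x_0)\big).
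\]
If $x_0\geq\delta$, then $\Psi(x_0)$ stands for $\Psi(x_n)-n$ with $n$ large. We need only large $t$. There $X$ decreases, $X(t+1)=f(X(t))$, and $X(n)=x_n$.

\begin{proof}[Proof of Theorem A]
Let $\eps$ be small, and write $u=\eps^{\frac1{k+1}}$ and $\tau=\tau_\eps$. By \eqref{eq:tau},
\begin{equation}\label{eq:Xtau}
X(\tau)-X(\tau+1)=2\eps,\qquad X(\tau)=\phi^{-1}(u).
\end{equation}
Hence, by \eqref{eq:psi},
\begin{equation}\label{eq:tauexp}
\tau=\Psi(\phi^{-1}(u))-\Psi(x_0)\sim\frac{\rho}{k+1}\log\eps-\Psi(x_0)+\sum_{j\geq-k}\psi_j\,\eps^{\frac j{k+1}} .
\end{equation}
As in \cite{MRRZ}, it follows at once that
\begin{equation}\label{eq:Vc}
V_f^{\mathrm c}(\eps)=2\eps\tau+\phi^{-1}(u)\sim\Lambda\,\eps\log\eps+\sum_{m\geq1}c_m\,\eps^{\frac m{k+1}},
\end{equation}
where $c_1=2\psi_{-k}+\gamma=\frac{k+1}k\gamma$ and only $c_{k+1}$ depends on $x_0$.

\smallskip
\emph{Statements $(1)$ and $(2)$.} For $0\leq y\leq1$ put
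\[
U(\eps,y):=2\eps(\tau+y)+X(\tau+y),
\]
so that $V_f^{\mathrm c}(\eps)=U(\eps,0)$. The function $g\circ X$ is eventually strictly decreasing. So, for small $\eps$, we have $\eps_n>\eps$ exactly when $n<\tau$, and \eqref{eq:gaps} gives
\[
V_f(\eps)=2\eps\lceil\tau\rceil+x_{\lceil\tau\rceil}=U(\eps,G(\tau)).
\]
It therefore suffices to expand $U$ uniformly in $y$.

The function $\xi_1:=1/\Psi'$ is smooth up to $x=0$ and vanishes there to order $k+1$. Define $\xi_{j+1}:=\xi_1\xi_j'$. Then $X^{(j)}=\xi_j\circ X$, and $\xi_j$ is smooth up to $0$, vanishes there to order $jk+1$, and does not depend on $x_0$. By \eqref{eq:Xtau} and Taylor's formula for $X$ at $\tau$,
\begin{align*}
U(\eps,y)-V_f^{\mathrm c}(\eps)&=X(\tau+y)-X(\tau)-y\big(X(\tau+1)-X(\tau)\big)\\
&=\sum_{j=2}^{N-1}\frac{y^j-y}{j!}\,\xi_j\big(\phi^{-1}(u)\big)+O(u^{Nk+1})
\end{align*}
for every $N\geq2$, uniformly in $y\in[0,1]$. Expanding each $\xi_j\circ\phi^{-1}$ in powers of $u$ and adding \eqref{eq:Vc}, we get, uniformly in $y$,
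\begin{equation}\label{eq:U}
U(\eps,y)\sim\Lambda\,\eps\log\eps+\sum_{m\geq1}Q_m(y)\,\eps^{\frac m{k+1}} .
\end{equation}
Here $Q_m(y)-c_m$ is a linear combination, independent of $x_0$, of the polynomials $y^j-y$ with $j\geq2$ and $jk+1\leq m$. There is no such $j$ if $m\leq2k$. This proves (1), (2) and all the stated properties of the $Q_m$.

\smallskip
\emph{Statement $(3)$.} By Theorem B\,(3), we have to show that $d_m=\int_0^1Q_m(y)\,dy$. Consider the average
\[
\overline V(\eps):=\int_0^1U(\eps,y)\,dy=\eps(2\tau+1)+\int_\tau^{\tau+1}X(t)\,dt .
\]
By \eqref{eq:U}, it tends to $0$ with $\eps$, and the coefficient of $\eps^{\frac m{k+1}}$ in its expansion is $\int_0^1Q_m(y)\,dy$. On the other hand, \eqref{eq:Xtau} gives
\begin{equation}\label{eq:Vbar}
\overline V'(\eps)=2\tau+1+\big(2\eps+X(\tau+1)-X(\tau)\big)\frac{d\tau}{d\eps}=2\tau+1 .
\end{equation}
Integrating \eqref{eq:tauexp}, we see that for $m\neq k+1$ the same coefficient equals $\frac{2(k+1)}m\psi_{m-k-1}$. By \eqref{eq:dm}, this is $d_m$. Finally, the expansion (1) has constant coefficients up to an error $O(\eps^{\frac{2k+1}{k+1}})$. Since $k+1\leq2k$, uniqueness of distributional coefficients gives $d_{k+1}=Q_{k+1}$.
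\end{proof}

\section{Examples}

The proofs above do not depend on this section.

\subsection{The quadratic germ}\label{subsec:quad}
Let $f(x)=x-x^2$, so that $k=a=1$. The function $\Psi_0(x):=\frac1x+\log x$ satisfies
\[
\Psi_0(f(x))-\Psi_0(x)=\frac1{1-x}+\log(1-x)=1+O(x^2).
\]
No other coefficient of $\log x$ cancels the linear term, so $\rho=1$. Since $\sum x_n^2=x_0$ is finite, we get $n=\Psi_0(x_n)+O(1)$. The first $n$ with $x_n^2\leq2\eps$ has $x_n=\sqrt{2\eps}+O(\eps)$, and for this $n$
\[
V_f(\eps)=2\eps n+x_n=2\sqrt{2\eps}+\eps\log\eps+O(\eps).
\]
The coefficient of $\eps\log\eps$ is $\Lambda=1$, whereas $2\rho\frac{k-1}k=0$. This confirms Remark~\ref{rem:compare}\,(b).

\subsection{Model parabolic orbits}
Let $f$ be the time-one map of $-x^{k+1}\frac d{dx}$, and let $c_m=Q_m(0)$ as in \eqref{eq:Vc}. The following relation between the two regularizations of $V_f$ is proved in \cite{MRR} for $k=1$. For $k\geq2$ it is conjectured there, in the form of a ratio.

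\begin{proposition}
For this germ, $c_{2jk+1}=(2j+1)\,d_{2jk+1}$ for all $j\geq0$. For all other $m\neq k+1$ we have $c_m=d_m=0$.
\end{proposition}

\begin{proof}
Put $Y(t):=\Psi^{-1}(t)=(kt)^{-1/k}$, $T:=\tau_\eps+\Psi(x_0)$ and $W:=\overline V+2\Psi(x_0)\eps$. By \eqref{eq:Vbar}, $W'=2T+1$ and $W-\eps W'=\int_T^{T+1}Y(t)\,dt$. Since $(tY)'=\frac{k-1}kY$ and $Y(T+1)=Y(T)-2\eps$, we get $\frac{k-1}k(W-\eps W')=Y(T)-2\eps(T+1)$. Therefore
\[
V_f^{\mathrm c}+2\Psi(x_0)\eps=2\eps T+Y(T)=\tfrac{k+1}k\,\eps W'+\tfrac{k-1}k\,W,
\]
and so $c_m=\frac{m+k-1}k\,d_m$ for $m\neq k+1$.

Next let $S:=T+\frac12$. Then $2\eps=Y(S-\frac12)-Y(S+\frac12)$ is $S^{-\frac{k+1}k}$ times a convergent series in $S^{-2}$ with positive constant term. Thus $\eps^{\frac k{k+1}}$ is an odd, locally invertible analytic function of $1/S$. It follows that $W'=2S$ contains only the powers $\eps^{\frac{(2j-1)k}{k+1}}$, $j\geq0$. Hence $W$ contains only the powers $\eps^{\frac{2jk+1}{k+1}}$.
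\end{proof}

\section{Concluding Remarks and Perspectives}

The recursion explains the contrast between parabolic and hyperbolic orbits pointed out in \cite{MRR}. In the parabolic case, the leading term of $u^w-h(u)^w$ is $bw\,u^{w+k}$. The factor $bw$ has a single, real zero, and so all complex dimensions are real. For $h(u)=\mu u$ with $0<\mu<1$, the same telescoping sum reads $u_0^w=(1-\mu^w)Z(w)$. The nonreal complex dimensions of that orbit come from the zeros of $1-\mu^w$.

Finally, Sections~\ref{sec:aux} and~\ref{sec:B} use only Taylor's formula and identities between formal series. The proof of Theorem~B therefore applies without change to $C^\infty$ germs of the form \eqref{eq:par}. It would be interesting to know what the telescoping sum gives for the Dulac germs of \cite{MRRZ}, whose expansions contain logarithms.

\end{document}
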